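\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\supp}{\operatorname{supp}}
\newenvironment{thm}{{\bf Theorem.\ }\em}{\par}
\newenvironment{prop}{{\bf Proposition.\ }\em}{\par}
\newenvironment{lem}{{\bf Lemma.\ }\em}{\par}
\newenvironment{cor}{{\bf Corollary.\ }\em}{\par}

\begin{document}
\setcounter{section}{-1}
\title[]{On the Macdonald operators of an exceptional generalized root system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct commuting Macdonald difference operators for the deformed root systems
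of the Lie superalgebras $D(2|1;a)$, $F(4)$ and $G(3)$, and identify the algebra of these
operators with a deformation of the ring of supercharacters.
\end{abstract}

\maketitle
\rightline{{\em Divide each of the difficulties under examination}}
\rightline{{\em into as many parts as possible.}}
\rightline{Ren\'e Descartes, Discourse on the Method}

\section{Introduction}
A basic theorem of Macdonald and Cherednik (see~\cite{M2}) may be stated in this way:

{\em Let $W$ be the Weyl group of a root system and let $P$ be its weight lattice. The ring
$\C[P]^W$ is isomorphic to a commutative algebra of $W$-invariant difference operators,
and these operators act on $\C[P]^W$ by triangular matrices.}

Sergeev and Veselov~\cite{SV1} began to extend this circle of ideas to the generalized root
systems of Serganova~\cite{S}, equipped with a deformed bilinear form. There are two series,
$A(n,m)$ and $BC(n,m)$, and three exceptional systems, $D(2,1,\lambda)$, $AB(1,3)$ and
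$G(1,2)$. To each system they attached a differential operator of Calogero--Moser type. They proved
its integrability for the series and conjectured it in the exceptional cases. Berest and
Chalykh~\cite{BC} proved the rational limit of this conjecture.

Difference operators are known for the two series. They were found by Chalykh~\cite{C1}
for $A(n,1)$, by Sergeev and Veselov~\cite{SV1,SV2} for $A(n,m)$, and by Feigin and
Silantyev~\cite{FS} for $BC(n,m)$; see~\cite{HLNR} for the elliptic case of $A(n,m)$.
These constructions use explicit formulae or restriction from an ordinary root system of larger rank.
As far as we know, no Macdonald operators have been constructed for the exceptional systems with
generic parameters. We construct them in this paper.

Let $R=R_{re}\sqcup R_{im}\subset V$ be an exceptional system with a generic $W$-invariant form
$(\,,\,)$, see~\ref{roots}, and let $P:=\Z R$. The parameter $q$ is absorbed in the scale of the form.
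We view $e^{\nu}\in\C[P]$ as the function $e^{(\nu,x)}$ on $V$ and write
$$[z]:=e^{z/2}-e^{-z/2},\qquad (T_{\nu}\varphi)(x):=\varphi(x+\nu).$$
A {\em difference operator} is a finite sum $\sum_{\nu\in P}a_{\nu}T_{\nu}$ with $a_{\nu}$ in the
fraction field of $\C[P]$. We set
\begin{equation}\label{AR}
\cA(R):=\bigcap_{\beta\in R_{im}}\Bigl\{\sum_{\nu}f_{\nu}e^{\nu}\in\C[P]^W\ \Big|\ \forall\nu\ \
\sum_{j\in\Z}[(\nu+j\beta,\beta)]\,f_{\nu+j\beta}=0\Bigr\}.
\end{equation}
The condition for $\beta$ means that $f(x+\beta/2)=f(x-\beta/2)$ whenever $(\beta,x)=0$, so $\cA(R)$ is a
ring. For the undeformed form one has $(\beta,\beta)=0$, and~(\ref{AR}) takes the form of the description of the
ring of supercharacters given in~\cite{SV3,G}.

In~\ref{gauge} we define explicit products $c^{\alpha}_{\nu}$. For a reduced real root $\alpha$ these are the
factors which occur in Macdonald's operators. Our main result is the following.

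\subsection{}\label{main}
\begin{thm}
Let $R$ be $D(2,1,\lambda)$, $AB(1,3)$ or $G(1,2)$. There is an injective algebra homomorphism
$f\mapsto D_f$ from $\cA(R)$ to the algebra of $W$-invariant difference operators with the following properties.
\begin{enumerate}
\item The shifts occurring in $D_f$ lie in the convex hull of $\supp(f)$. If a linear function
$\omega:P\to\R$ vanishes on no root and attains its maximum on $\supp(f)$ only at $\nu$, then the coefficient of $T_{\nu}$ in $D_f$ is
$$f_{\nu}\prod_{\alpha\in R:\ \omega(\alpha)>0}c^{\alpha}_{\nu}.$$
\item Each $D_f$ preserves $\cA(R)$.
\item Every $W$-invariant difference operator which commutes with all the $D_f$ is one of them.
\end{enumerate}
\end{thm}

The ring $\cA(R)$ contains $\dim V$ algebraically independent elements (see~\ref{ideal}), so we obtain a
completely integrable system. The operators $D_f$ are triangular, and to each typical leading exponent
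there corresponds a Macdonald polynomial, see Corollary~\ref{poly}. For $D(2,1,\lambda)$ the first operator
is written out in~\ref{example}. For the other two systems the coefficients which are not covered by (i) are
given by a recursion, and we do not have closed formulae for them.

We follow the scheme by which Gorelik~\cite{G} described the character ring without computing any
character. She defines a ring by rank one conditions, constructs a ``short basis'' by a triangular
induction, and controls an arbitrary element by testing a maximal point of its support against the rank one
conditions and the odd reflections. We apply this scheme to operators.

For each system of positive roots, the rank one conditions define an algebra of infinite series in the
$T_{\nu}$. This algebra has a short basis, so each $f\in\C[P]$ gives a series. For $f\in\cA(R)$ a maximal point
argument shows that the series does not change under reflections, even or odd. Hence it is bounded in every
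direction, that is, it is finite.

In~\cite{G} the elements with prescribed leading terms are supplied by simple modules. Here there are no
modules, and we obtain these elements by prescribing poles on a toric variety. The only obstructions lie in
codimension two, so explicit formulae are needed only for subsystems of rank two.

Our rank one conditions are modelled on Chalykh's axioms for the Baker--Akhiezer function~\cite{C2} and on
the residue description of Hecke algebras in~\cite{GKV}. The series $\Psi_C$ below is an analogue of the
basic Harish-Chandra series, see~\cite{St}. The iteration in Lemma~\ref{ranktwo} is a difference variant of
the construction of shift operators in~\cite{BC}.

{\bf Contents of the paper.}
Section~\ref{prelim} fixes the notation. Section~\ref{rankone} introduces the rank one conditions.
In Section~\ref{shortbasis} we construct the short basis. In Section~\ref{reflect} we compare different
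systems of positive roots and prove Theorem~\ref{main}. Section~\ref{polys} deals with the polynomial
eigenfunctions. The Appendix lists the subsystems of rank two and contains the computations for them.

{\bf Index of definitions and notation.}
The imaginary unit is denoted by $\ii$.
\begin{center}
\begin{tabular}{lcl}
$k_i$, $b$, $h_{\alpha}$, $\tau_{\alpha}$, ordinary and special roots & & \ref{roots}\\
chambers, $R^+(C)$, $Q_C$ & & \ref{chambers}\\
$X$, walls, $F$, $\alpha$-regular, $\infty_C$, $\ell$ & & \ref{toric}\\
series, $\alpha$-lines, $f(T)$ & & \ref{series}\\
$g_{\alpha}$, $c^{\alpha}_{\nu}$, $\theta_{\alpha}$, $\theta_I$, $\rho_{\alpha}$ & & \ref{gauge}\\
$\cN_{\alpha}$, $K_{\alpha}$, $\cB_{\alpha}$, $K^I_{\alpha}$ & & \ref{Nalpha}--\ref{Balpha}\\
$\alpha$-invariant, $E_{\alpha}(f)$ & & \ref{Ealpha}\\
$\Psi_C$, $D^C_f$ & & \ref{Psi}, \ref{DC}
\end{tabular}
\end{center}

\section{Preliminary}\label{prelim}

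\subsection{Root systems}\label{roots}
The three systems and their forms are as follows. In the last two cases $\delta$ is orthogonal to all $\eps_i$.
\begin{itemize}
\item $D(2,1,\lambda)$: $R_{re}=\{\pm2\eps_i\}_{i=1}^3$, $R_{im}=\{\pm\eps_1\pm\eps_2\pm\eps_3\}$.
The $\eps_i$ are orthogonal and $(\eps_i,\eps_i)=k_i$.
\item $AB(1,3)$: $R_{re}=\{\pm\eps_i,\pm\eps_i\pm\eps_j,\pm\delta\}$,
$R_{im}=\{\frac12(\pm\eps_1\pm\eps_2\pm\eps_3\pm\delta)\}$.
The $\eps_i$ are orthogonal, $(\eps_i,\eps_i)=k_1$ and $(\delta,\delta)=k_2$.
\item $G(1,2)$: $R_{re}=\{\pm\eps_i,\eps_i-\eps_j,\pm\delta\}$, $R_{im}=\{\pm\delta\pm\eps_i\}$, where
$\eps_1+\eps_2+\eps_3=0$, $(\eps_i,\eps_i)=k_1$ and $(\delta,\delta)=k_2$.
\end{itemize}
In $G(1,2)$ we omit the roots $\pm2\delta$; their contribution is included in that of $\pm\delta$. We call
the roots $\pm\delta$ of $G(1,2)$ {\em special}, and all other real roots {\em ordinary}.

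Throughout the paper the parameters are {\em generic}: the $k_i$ and $2\pi\ii$ are linearly independent
over $\Q$, and $\operatorname{Re}k_i\ne0$. In particular, for $\mu,\nu\in P$ the inclusion
$(\mu,\nu)\in2\pi\ii\Q$ implies $(\mu,\nu)=0$.

The group $W$ is generated by the reflections $s_{\alpha}$ with $\alpha\in R_{re}$. It contains $-1$ and is
transitive on $R_{im}$. Each root is primitive in $P$. We put
$$b:=(\beta,\beta)\ \ (\beta\in R_{im}),\qquad h_{\alpha}:=\tfrac12(\alpha,\alpha),\qquad
\langle\nu,\alpha^{\vee}\rangle:=(\nu,\alpha)/h_{\alpha},\qquad \tau_{\alpha}:=h_{\alpha}-b.$$
One has $\langle P,\alpha^{\vee}\rangle\subset\Z$ for ordinary $\alpha$ and $\langle P,\alpha^{\vee}\rangle\subset2\Z$
for special $\alpha$. For ordinary $\alpha$, the number $-\tau_{\alpha}/h_{\alpha}$ is the multiplicity
attached to $\alpha$ in~\cite{SV1}.

\subsection{Chambers}\label{chambers}
The roots cut $\operatorname{Hom}(P,\R)$ into open {\em chambers}. A chamber $C$ defines a set of positive
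roots $R^+(C)$, and we denote by $Q_C$ the monoid generated by this set. Two chambers $C,C'$ are
{\em adjacent along} $\alpha\in R^+(C)$ if
$$R^+(C')=(R^+(C)\setminus\{\alpha\})\cup\{-\alpha\}.$$
For $\alpha\in R_{im}$ this is an odd reflection. Any two chambers are joined by a chain of adjacent ones,
and each root occurs for some adjacent pair.

\subsection{The variety $X$}\label{toric}
Let $\TT:=\operatorname{Spec}\C[P]$ and let $X\supset\TT$ be the complete toric variety whose fan is formed by
the chambers and their faces. It is normal and Cohen--Macaulay, and $H^1(X,\cO)=0$, see~\cite[2.1, 3.5]{F}.

For each root $\alpha$ the character $e^{\alpha}$ extends to a morphism $X\to\mathbb{P}^1$. Its fibres over
$\C^{\times}$ are irreducible Cartier divisors, which we call {\em $\alpha$-walls}. A function is
{\em $\alpha$-regular} if it has no pole along any $\alpha$-wall. Let $F$ be the ring of rational functions
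on $X$ all of whose poles are walls. It is stable under all shifts. Since $X$ and the walls are complete and
connected, we have:
\begin{itemize}
\item[(X1)] an element of $F$ which is $\gamma$-regular for all $\gamma\in R$ is a constant;
\item[(X2)] an element of $F$ which is $\gamma$-regular for all $\gamma\ne\pm\alpha$ is a function of $e^{\alpha}$.
\end{itemize}

A chamber $C$ gives a fixed point $\infty_C\in X$, at which $e^{-\gamma}=0$ for all $\gamma\in R^+(C)$.
If $C,C'$ are adjacent along $\alpha$, their common facet gives a $\TT$-stable curve $\ell\cong\mathbb{P}^1$
through $\infty_C$ and $\infty_{C'}$. It has the coordinate $e^{\alpha}$, and $e^{-\gamma}=0$ on $\ell$ for
$\gamma\in R^+(C)\setminus\{\alpha\}$. Thus the only walls which meet $\ell$ are the $\alpha$-walls. Elements
of $F$ can be restricted to $\ell$ and to $\infty_C$, and these restrictions commute with shifts.

\subsection{Series}\label{series}
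Fix a chamber $C$. A {\em series} is a sum $\sum a_{\nu}T_{\nu}$ with $a_{\nu}\in\C(\TT)$, whose support lies in a
finite union of sets $\nu_0-Q_C$ with $\nu_0\in V$. The series form a ring. A series is $\alpha$-regular if all its
coefficients are. An {\em $\alpha$-line} is a set $\nu+\Z\alpha$. For $f=\sum f_{\nu}e^{\nu}$ we write
$f(T):=\sum f_{\nu}T_{\nu}$.

\subsection{The factors $c^{\alpha}_{\nu}$}\label{gauge}
For $G(1,2)$ we put $d:=(k_1-k_2)/2$ and
\begin{equation}\label{chi}
(a_1,\dots,a_4):=\Bigl(-\frac{k_1}{2}-k_2,\,-k_2,\,\pi\ii,\,\frac{k_1}{2}-\pi\ii\Bigr),\qquad
\chi(y):=\frac{\prod_{r=1}^4[y+a_r-d]}{[2y][2y+k_2]}.
\end{equation}
Since $a_4-d=k_2/2-\pi\ii$, the poles of $\chi$ are $0$, $\pi\ii$ and $-k_2/2$ modulo $2\pi\ii$.

Take $\alpha\in R$ and write $y:=(\alpha,x)$, $h:=h_{\alpha}$. We define a meromorphic function $g_{\alpha}=g(y)$ by
$$\begin{array}{ll}
g(y)=[y-h] & \text{if $\alpha$ is imaginary},\\
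g(y)/g(y+h)=[y+\tau_{\alpha}]/[y] & \text{if $\alpha$ is ordinary},\\
g(y)/g(y+2h)=\chi(y) & \text{if $\alpha$ is special}.
\end{array}$$
In the last two cases we take the solution which is an exponential times a quotient of infinite products
over $j\geq1$. For instance, for ordinary $\alpha$ with $\operatorname{Re}h<0$ this quotient is
$\prod_j(1-e^{jh-y})/(1-e^{jh-\tau_{\alpha}-y})$; for $\operatorname{Re}h>0$ the signs of the exponents are reversed.

For real $\alpha$ let $\Gamma$ be the union of the walls $y\equiv jh$ with $j\in\Z$ and, if $\alpha$ is special, of
the walls $y\equiv\pi\ii+jh$ with $j\in2\Z$ (the congruences are modulo $2\pi\ii$). By genericity, $g$ has no poles on $\Gamma$. Its zeros
are simple, and they are the walls of $\Gamma$ with $j\geq1$. For imaginary $\alpha$ the only zero of $g$ is the wall
$y\equiv jh$ with $j=1$. In all cases we call the zeros of $g$ the {\em resonant walls}, and we call $j$ the
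{\em index} of such a wall.

Assume that $\langle\nu,\alpha^{\vee}\rangle\in\Z$ if $\alpha$ is ordinary, and that
$\langle\nu,\alpha^{\vee}\rangle\in2\Z$ if $\alpha$ is special. We set
$$c^{\alpha}_{\nu}(x):=g_{\alpha}(x)/g_{\alpha}(x+\nu).$$
Thus, for imaginary $\alpha$, and for ordinary $\alpha$ with $n=\langle\nu,\alpha^{\vee}\rangle\geq0$, we have respectively
$$c^{\alpha}_{\nu}=\frac{[y-b/2]}{[y+(\alpha,\nu)-b/2]},\qquad
c^{\alpha}_{\nu}=\prod_{j=0}^{n-1}\frac{[y+jh+\tau_{\alpha}]}{[y+jh]}.$$
Each $c^{\alpha}_{\nu}$ is a function of $e^{\alpha}$ and is invertible in $F$. Its value at $e^{-\alpha}=0$ is
$e^{(\rho_{\alpha},\nu)}$, where $\rho_{\alpha}\in\C\alpha$ is given by
$$(\rho_{\alpha},\alpha)=-b/2,\qquad(\rho_{\alpha},\alpha)=\tau_{\alpha},\qquad(\rho_{\alpha},\alpha)=-k_1-k_2/2$$
for imaginary, ordinary and special $\alpha$ respectively.

Conjugation by $g_{\alpha}$ is an automorphism $\theta_{\alpha}$ which fixes the functions and sends $T_{\nu}$ to
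$c^{\alpha}_{\nu}T_{\nu}$. The $\theta_{\alpha}$ commute with each other, and for $I\subset R$ we put
$\theta_I:=\prod_{\alpha\in I}\theta_{\alpha}$. If $\gamma\ne\pm\alpha$, then $\theta_{\gamma}^{\pm1}$ preserves $\alpha$-regularity.

\section{Rank one conditions}\label{rankone}
In this section we fix $\alpha\in R^+(C)$ and write $g,h,y,s$ for $g_{\alpha},h_{\alpha},(\alpha,x),s_{\alpha}$.

\subsection{The module $\cN_{\alpha}$}\label{Nalpha}
Let $\cN_{\alpha}$ be the set of series $A=\sum a_{\nu}T_{\nu}$ such that
\begin{itemize}
\item[(N1)] each $a_{\nu}$ has at most simple poles on the resonant walls, and no poles on the other $\alpha$-walls;
\item[(N2)] the coefficients of $(1-T_{-j\alpha})gA$ vanish on each resonant wall of index $j$.
\end{itemize}
Condition (N2) reads $(ga_{\nu})(x)=(ga_{\nu+j\alpha})(x-j\alpha)$ on the wall. So it expresses the residue of
$a_{\nu}$ through the value of $a_{\nu+j\alpha}$ on a non-resonant wall. Both conditions are imposed on each
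$\alpha$-line separately, and the top coefficient on each line is $\alpha$-regular. The set $\cN_{\alpha}$ is stable
under right multiplication by $\alpha$-regular series.

\subsection{}\label{K}
\begin{lem}
There is a unique $K_{\alpha}=1+\sum_{n\geq1}K_{\alpha,n}T_{-n\alpha}$ in $\cN_{\alpha}$ such that the $K_{\alpha,n}\in F$ are
functions of $e^{\alpha}$ vanishing at $e^{-\alpha}=0$. A series $A$ lies in $\cN_{\alpha}$ if and only if
$K_{\alpha}^{-1}A$ is $\alpha$-regular.
\end{lem}
\begin{proof}
The previous coefficients prescribe the residues of $K_{\alpha,n}$, and only walls of index at most $n$ occur.
A rational function of one variable is determined by its polar parts and by its value at one regular point, and these data can be chosen arbitrarily.
This gives the first assertion.

The ``if'' part of the second assertion was noted above. Take $A\in\cN_{\alpha}$, supported on one $\alpha$-line, and
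assume that $K_{\alpha}^{-1}A=\sum r_{\nu}T_{\nu}$ is not $\alpha$-regular. Let $\nu$ be the highest point for which
$r_{\nu}$ is not $\alpha$-regular. Then $A-K_{\alpha}\sum_{j\geq1}r_{\nu+j\alpha}T_{\nu+j\alpha}$ lies in $\cN_{\alpha}$ and has the top
coefficient $r_{\nu}$, a contradiction.
\end{proof}

\subsection{The algebra $\cB_{\alpha}$}\label{Balpha}
Let $\cB_{\alpha}$ be the algebra of series $D$ such that $D\cdot g\cN_{\alpha}\subset g\cN_{\alpha}$. By Lemma~\ref{K},
this means that $K_{\alpha}^{-1}\theta_{\alpha}^{-1}(D)K_{\alpha}$ is $\alpha$-regular. For $\alpha\in I\subset R^+(C)$ we put
$K^I_{\alpha}:=\theta_{I\setminus\{\alpha\}}^{-1}(K_{\alpha})$. Then
\begin{equation}\label{crit}
D\in\cB_{\alpha}\ \Longleftrightarrow\ (K^I_{\alpha})^{-1}\,\theta_I^{-1}(D)\,K^I_{\alpha}\ \text{ is $\alpha$-regular}.
\end{equation}

\subsection{Real roots}\label{elem}
Let $\alpha$ be real and let $a\in\C(\TT)$ be $\alpha$-regular. Write $s(E):=sEs$. We call the following
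operators {\em elementary}:
$$\begin{array}{ll}
E_0:=(a+s(a))T_{\nu}, & (\nu,\alpha)=0;\\
E_1:=ac^{\alpha}_{\nu}T_{\nu}+s(ac^{\alpha}_{\nu}T_{\nu}), & \langle\nu,\alpha^{\vee}\rangle=1,\ \alpha\text{ ordinary};\\
E_2:=ac^{\alpha}_{\alpha}(T_{\alpha}-1)+s\bigl(ac^{\alpha}_{\alpha}(T_{\alpha}-1)\bigr). &
\end{array}$$
For ordinary $\alpha$ let $L$ be the operator $E_1$ with $a=1$ and $\nu=\alpha/2$. For special $\alpha$ let $L$ be the operator $E_2$ with $a=1$.

\subsubsection{}\label{real}
\begin{lem}
{\rm(i)} The elementary operators lie in $\cB_{\alpha}$.

{\rm(ii)} The elementary operators, as well as all $s$-invariant difference operators in $\cB_{\alpha}$, preserve the space of $s$-invariant
$\alpha$-regular functions.
\end{lem}
\begin{proof}
Let $E$ be elementary. The coefficients of $E$ and of $\theta_{\alpha}^{-1}(E)$ have no poles on the $\alpha$-walls
outside $\Gamma$. Indeed, the lowest term of $\theta_{\alpha}^{-1}(E)$ differs from that of $E$ by a translate of
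$c^{\alpha}_{\nu}$ or $c^{\alpha}_{\alpha}$, and these functions have poles only on $\Gamma$. So, for (i), it is enough to check (N1) and (N2) for
$\theta_{\alpha}^{-1}(E)K_{\alpha}$ along $\Gamma$.

Let $\cF$ be the space of meromorphic functions which are defined near the hyperplanes $y\in h\Z$ and have no poles
along them. We claim that $E\cF^s\subset\cF^s$. Take $\varphi\in\cF^s$. The function $E\varphi$ is $s$-invariant
and has at most a simple pole on the mirror $y=0$, so it has no pole there. For $E_2$ the pole of
$c^{\alpha}_{\alpha}$ at $y=-h$ is cancelled by the zero of $(T_{\alpha}-1)\varphi$, and the case $y=h$ is symmetric.
This proves the claim.

Let $\cF'\subset\cF$ consist of the functions $\varphi$ such that $\varphi=s(\varphi)$ on all these hyperplanes. Put
$\vartheta:=\sin(\pi y/h)$. Then $\cF'=\cF^s\oplus\vartheta\cF^s$ and $E\vartheta=\pm\vartheta E$. Hence $E\cF'\subset\cF'$.

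On the hyperplane $y=jh$ one has $sx=x-j\alpha$. Let $A$ be a series supported on a line $\nu+\Z\alpha$ with
$\langle\nu,\alpha^{\vee}\rangle\in\Z$. Conditions (N1) and (N2) along our hyperplanes say precisely that
$gA\varphi\in\cF'$ for each $\varphi\in\cF$ which vanishes near all but finitely many of the hyperplanes. This holds for
$A=K_{\alpha}$, hence also for $A=g^{-1}EgK_{\alpha}$.

For special $\alpha$, the hyperplanes $y\in\pi\ii+2h\Z$ are treated in the same way, with $y-\pi\ii$ in place of $y$.
The reflection in $y=\pi\ii$ induces $s$ on $\TT$, so it commutes with $E$. This proves (i). The same cancellation of poles gives (ii) for elementary operators.

Now let $D\in\cB_{\alpha}$ be an $s$-invariant difference operator. We may assume that $D$ is supported on one $\alpha$-line.
Its top term has the form $ac^{\alpha}_{\nu}T_{\nu}$, where $a$ is $\alpha$-regular and $n:=\langle\nu,\alpha^{\vee}\rangle\geq0$.
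If $n=0$, then $D$ is elementary. Otherwise a suitable product $E_1L^{n-1}$ (for ordinary $\alpha$) or
$E_2L^{n/2-1}T_{\nu-n\alpha/2}$ (for special $\alpha$) has the same top term. We subtract it and use induction on $n$.
\end{proof}

\subsection{Imaginary roots}\label{imag}
Let $\alpha$ be imaginary. We call a function $\varphi$ {\em quasi-invariant} if it is $\alpha$-regular and
$\varphi(x+\alpha/2)=\varphi(x-\alpha/2)$ for $y=0$. Conditions (N1) and (N2) state the same property for the series $gA$.

\subsubsection{}\label{twoterm}
\begin{lem}
The following operators lie in $\cB_{\alpha}$ and preserve the space of quasi-invariant functions:
\begin{enumerate}
\item $uT_{\nu}$, where $(\nu,\alpha)=0$ and $u$ is quasi-invariant;
\item $[b-n]\,u\,c^{\alpha}_{\nu}T_{\nu}+[n]\,v\,c^{-\alpha}_{\nu-\alpha}T_{\nu-\alpha}$, where $n:=(\nu,\alpha)$ satisfies $[n][b-n]\ne0$,
the functions $u,v$ are $\alpha$-regular, and
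\begin{equation}\label{uv}
u=v\ \text{ for }y=b/2-n,\qquad u(x-\alpha/2)=v(x+\alpha/2)\ \text{ for }y=0.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
The first case is clear. Denote the second operator by $E$, and let $\varphi$ be a quasi-invariant function or an element of
$g\cN_{\alpha}$. We have
$$c^{\alpha}_{\nu}=\frac{[y-b/2]}{[y+n-b/2]},\qquad c^{-\alpha}_{\nu-\alpha}=\frac{[y+b/2]}{[y+n-b/2]}.$$
On the wall $y=b/2-n$ one has $T_{\nu}\varphi=T_{\nu-\alpha}\varphi$. So the residue of $E\varphi$ there is a multiple of $u-v$, and it
vanishes. For $y=0$ we have
$$T_{\alpha/2}E\varphi=[b]\,v(x+\alpha/2)\,T_{\nu-\alpha/2}\varphi,\qquad
T_{-\alpha/2}E\varphi=[b]\,u(x-\alpha/2)\,T_{\nu-\alpha/2}\varphi,$$
and these expressions coincide by~(\ref{uv}).
\end{proof}

\subsubsection{}\label{S}
Put $S:=[y-b/2]\,T_{\alpha/2}-[y+b/2]\,T_{-\alpha/2}$. This operator does not change when $\alpha$ is replaced by $-\alpha$.
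A direct substitution gives
\begin{equation}\label{Sprop}
ST_{-\alpha/2}\in g\cN_{\alpha},\qquad S(e^{y/2})=S(e^{-y/2})=-[b]\ne0.
\end{equation}
By Lemma~\ref{K} and (X1), the series $K_{\alpha}^{-1}g^{-1}S$ has constant coefficients.

\subsection{}\label{Ealpha}
We say that $f\in\C[P]$ is {\em $\alpha$-invariant} if $s_{\alpha}f=f$ (for real $\alpha$), or if $f$ satisfies the
condition for $\alpha$ in~(\ref{AR}) (for imaginary $\alpha$). Thus $\cA(R)$ consists of the elements which are
$\alpha$-invariant for all $\alpha\in R$. We set
$$E_{\alpha}(f):=\theta_{\alpha}\bigl(K_{\alpha}f(T)K_{\alpha}^{-1}\bigr).$$

\subsubsection{}\label{flip}
\begin{prop}
If $f$ is $\alpha$-invariant, then $E_{\alpha}(f)$ is finite and is equal to $E_{-\alpha}(f)$. Conversely, if $E_{\alpha}(f)$ is
finite and, for real $\alpha$, is $s$-invariant, then $f$ is $\alpha$-invariant.
\end{prop}
\begin{proof}
We may assume that $f$ is supported on one $\alpha$-line.

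Let $\alpha$ be real. By Lemma~\ref{real} and (X1), the series $K_{\alpha}^{-1}\theta_{\alpha}^{-1}(L)K_{\alpha}$ has constant
coefficients. We compute them at $e^{-\alpha}=0$, using that the values of $c^{\alpha}_{\nu}$ at $e^{\alpha}=0$ and at $e^{-\alpha}=0$
are mutually inverse. This gives $L=E_{\alpha}(f_0)$, where $f_0=e^{\alpha/2}+e^{-\alpha/2}$ for ordinary $\alpha$ and
$f_0=e^{\alpha}+e^{-\alpha}+\mathrm{const}$ for special $\alpha$. By symmetry $L=E_{-\alpha}(f_0)$. An $s$-invariant $f$ is a polynomial in
$f_0$ multiplied by some $e^{\mu}$ with $(\mu,\alpha)=0$, and $E_{\pm\alpha}(e^{\mu})=T_{\mu}$. This proves the first assertion.

For the converse, the top point $\nu$ of an $s$-invariant operator $E_{\alpha}(f)$ satisfies $\langle\nu,\alpha^{\vee}\rangle\geq0$. We subtract from $f$ a multiple of
$e^{\nu}+e^{s\nu}$ and use induction.

Let $\alpha$ be imaginary. By~\ref{S} we have $E_{\pm\alpha}(f)=Sf(T)S^{-1}$, where $S^{-1}$ is expanded in powers of $T_{\mp\alpha}$.
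Division with remainder gives $Sf(T)=ES+rT_{\mu}$, where $E$ is finite and $r$ is a function. Apply both sides to
the function $[y]$. By~(\ref{Sprop}) it is killed by $S$, and we get
$$r\cdot[y+(\mu,\alpha)]=-[b]\sum_{\nu}[(\nu,\alpha)]f_{\nu}.$$
If $f$ is $\alpha$-invariant, then $r=0$ and $E_{\pm\alpha}(f)=E$. Otherwise $r\ne0$, and $E_{\alpha}(f)$ is infinite.
\end{proof}

\section{Short basis}\label{shortbasis}
In this section we fix a chamber $C$ and a point $\omega\in C$ which is injective on $P$. We write $R^+:=R^+(C)$.
We say that $T_{-\kappa}$ has {\em depth} $\omega(\kappa)$. Only finitely many $\kappa\in Q_C$ lie below any given depth.
A series is {\em normalized} if it has the form $1+\sum_{\kappa\in Q_C\setminus\{0\}}a_{\kappa}T_{-\kappa}$.

\subsection{}\label{ranktwo}
\begin{lem}
Let $Y\subset V$ be a plane spanned by roots, let $I:=R^+\cap Y$ and let $N>0$. There is a normalized series $\Phi$
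such that
\begin{itemize}
\item[(a)] all poles of its coefficients in $\TT$ lie on the $\alpha$-walls with $\alpha\in I$;
\item[(b)] for each $\alpha\in I$, the coefficients of $(K^I_{\alpha})^{-1}\Phi$ of depth at most $N$ are $\alpha$-regular.
\end{itemize}
\end{lem}
\begin{proof}
If $I$ consists of two orthogonal roots $\alpha,\gamma$, then $K_{\alpha}$ and $K_{\gamma}$ commute and we take
$\Phi:=K_{\alpha}K_{\gamma}$. Otherwise Proposition~\ref{seed} gives an operator $D\in\bigcap_{\alpha\in I}\cB_{\alpha}$ and a vector
$\sigma$ such that $\theta_I^{-1}(D)T_{-\sigma}$ is normalized and satisfies (a). Moreover, $(\gamma,\sigma)\notin2\pi\ii\Q$
for all $\gamma\in I$ except possibly one root, which we denote by $\alpha_0$.

Let $M$ be the set of series $A$ supported in $-Q_C$ which satisfy (a) and (b). It is a right $\C[P]$-module. The
coefficient of $T_0$ in such a series has no poles in $\TT$, so these coefficients form an ideal $J\subset\C[P]$. We have to
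show that $1\in J$.

By~(\ref{crit}), the map $A\mapsto\theta_I^{-1}(D)AT_{-\sigma}$ preserves $M$. Hence $\varphi(x)\in J$ implies $\varphi(x+\sigma)\in J$.

For $\gamma\in I\setminus\{\alpha_0\}$, the coefficients of $(K^I_{\gamma})^{-1}K^I_{\alpha_0}$ of depth at most $N$ have finitely many
poles on $\gamma$-walls. Therefore $K^I_{\alpha_0}\varphi\in M$ for a suitable product $\varphi$ of factors $e^{\gamma}-c$ with
$\gamma\in I\setminus\{\alpha_0\}$ and $c\in\C^{\times}$. So $\varphi(x+n\sigma)\in J$ for all $n\geq0$.

For a fixed $x$, each factor of $\varphi$ vanishes at $x+n\sigma$ for at most one $n$. Thus $J$ has no zeros, and $1\in J$.
\end{proof}

\subsection{}\label{Psi}
We abbreviate $\theta_C:=\theta_{R^+}$ and $K^C_{\alpha}:=K^{R^+}_{\alpha}$.

\begin{prop}
There is a unique normalized series $\Psi_C$ with coefficients in $F$ such that $\Psi_C|_{\infty_C}=1$ and
$(K^C_{\alpha})^{-1}\Psi_C$ is $\alpha$-regular for each $\alpha\in R^+$.
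\end{prop}
\begin{proof}
We construct the coefficient $\psi_{\kappa}$ of $T_{-\kappa}$ by induction on the depth. Let $\Psi'$ be the sum of the terms
of smaller depth. The condition for $\alpha$ states that $\psi_{\kappa}-p_{\alpha}$ is $\alpha$-regular, where $p_{\alpha}\in F$ is
determined by $\Psi'$. By (X1), these conditions determine $\psi_{\kappa}$ up to a constant, and the constant is fixed by
$\psi_{\kappa}(\infty_C)=0$. It remains to prove existence.

Choose a positive combination $Z$ of walls such that all $p_{\alpha}$ are sections of $\cO(Z)$. Take the class of
$p_{\alpha}$ at the generic point of each $\alpha$-wall in $Z$. This defines a rational section $p$ of the line bundle
$\cO(Z)/\cO$ on the scheme $Z$. We claim that $p$ is regular at each point $z\in Z$ of codimension two in $X$.

If all walls through $z$ are $\alpha$-walls for one $\alpha\in R^+$, then $p$ is represented near $z$ by $p_{\alpha}$. This is
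always the case if $z\notin\TT$. Indeed, no wall contains a $\TT$-orbit, so $z$ has codimension one in an orbit of codimension one.
Two non-proportional characters of this orbit cannot both be constant on $z$.

Otherwise $z\in\TT$, and the roots whose walls pass through $z$ span a plane $Y$. Take $\Phi$ and $I$ as in Lemma~\ref{ranktwo} with
$N=\omega(\kappa)$, and put $\Phi':=\theta^{-1}_{R^+\setminus I}(\Phi)$. For $\alpha\in I$, the series $(K^C_{\alpha})^{-1}\Phi'$ is normalized and
is $\alpha$-regular up to depth $N$ inclusive. Therefore the terms of depth less than $N$ in
$$(\Phi')^{-1}\Psi'=\bigl((K^C_{\alpha})^{-1}\Phi'\bigr)^{-1}\,(K^C_{\alpha})^{-1}\Psi'$$
are $\alpha$-regular for all $\alpha\in I$. Let $G$ be the sum of these terms.

The series $\Phi'G$ agrees with $\Psi'$ in depths less than $N$, and $(K^C_{\alpha})^{-1}\Phi'G$ is $\alpha$-regular in depth $N$. So its
coefficient $\psi'_{\kappa}$ of $T_{-\kappa}$ differs from $p_{\alpha}$ by an $\alpha$-regular function, for each $\alpha\in I$. All poles of
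$\psi'_{\kappa}$ in $\TT$ are walls. Hence $\psi'_{\kappa}$ represents $p$ near $z$, and the claim follows.

The scheme $Z$ is a Cartier divisor in a Cohen--Macaulay variety, so it is Cohen--Macaulay. We have shown that $p$ is regular
in codimension one on $Z$, so $p$ is regular. Since $H^1(X,\cO)=0$, it lifts to $\psi_{\kappa}\in H^0(X,\cO(Z))$.
\end{proof}

\subsection{}\label{DC}
For a series $f(T)$ with constant coefficients and shifts in $P$ we set
$$D^C_f:=\theta_C\bigl(\Psi_Cf(T)\Psi_C^{-1}\bigr),\qquad\rho_C:=\sum_{\alpha\in R^+}\rho_{\alpha}.$$

\begin{cor}
The map $f\mapsto D^C_f$ is an algebra isomorphism onto the algebra of series with coefficients in $F$ and shifts in $P$ which lie in
$\cB_{\alpha}$ for all $\alpha\in R^+$. One has
\begin{equation}\label{const}
D^C_f|_{\infty_C}=\sum_{\nu}f_{\nu}e^{(\rho_C,\nu)}T_{\nu}.
\end{equation}
\end{cor}
\begin{proof}
By~(\ref{crit}) and Proposition~\ref{Psi}, a series $D$ lies in $\cB_{\alpha}$ if and only if $\Psi_C^{-1}\theta_C^{-1}(D)\Psi_C$ is
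$\alpha$-regular. Now apply (X1). Formula~(\ref{const}) follows from $\Psi_C|_{\infty_C}=1$.
\end{proof}

The series $D^C_{e^{\nu}}$ play the role of the short basis of~\cite{G}. Up to a scalar, $D^C_{e^{\nu}}$ is the only element of
this algebra for which $T_{\nu}$ is the only term surviving at $\infty_C$.

\section{Change of the chamber}\label{reflect}
In~\ref{restr} and~\ref{cross} the chambers $C,C'$ are adjacent along $\alpha$, the curve $\ell$ is as in~\ref{toric}, and
$$I:=R^+(C)\setminus\{\alpha\}=R^+(C')\setminus\{-\alpha\}.$$

\subsection{}\label{restr}
\begin{lem}
For $f\in\C[P]$ one has $\theta_I^{-1}(D^C_f)|_{\ell}=E_{\alpha}(f)$ and $\theta_I^{-1}(D^{C'}_f)|_{\ell}=E_{-\alpha}(f)$.
\end{lem}
\begin{proof}
On $\ell$ the automorphism $\theta_I$ multiplies $T_{\nu}$ by $e^{(\rho',\nu)}$, where $\rho':=\sum_{\gamma\in I}\rho_{\gamma}$.
By Lemma~\ref{rho} one has $(\rho',\alpha)=0$, so $K^C_{\alpha}|_{\ell}=K_{\alpha}$.

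The coefficients of $(K^C_{\alpha})^{-1}\Psi_C$ are $\alpha$-regular. So they have no poles on $\ell$ and are constant on $\ell$.
Evaluation at $\infty_C$ gives $\Psi_C|_{\ell}=K_{\alpha}$. This proves the first formula, and the second one is symmetric.
\end{proof}

\subsection{}\label{cross}
\begin{prop}
If $f\in\C[P]$ is $\alpha$-invariant, then $D^C_f$ and $D^{C'}_f$ have the same coefficients.
\end{prop}
\begin{proof}
Write $\theta_I^{-1}(D^C_f)=\sum a_{\nu}T_{\nu}$ and $\theta_I^{-1}(D^{C'}_f)=\sum a'_{\nu}T_{\nu}$. Assume that the set
$U:=\{\nu\mid a_{\nu}\ne a'_{\nu}\}$ is not empty. Choose $\omega$ with $\omega(\alpha)=0$ and $\omega(\gamma)>0$ for all $\gamma\in I$.
The set $\omega(U)$ is discrete and bounded above. Let $\nu\in U$ be a point where $\omega$ is maximal.

Take $\gamma\in I$. By~(\ref{crit}), both series become $\gamma$-regular after conjugation by the same series $K^I_{\gamma}$.
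For the first series, the coefficient of $T_{\nu}$ after conjugation is $a_{\nu}$ plus an expression in the $a_{\nu+j\gamma}$ with $j\geq1$.
The same formula holds for the second series. By maximality, $a_{\nu+j\gamma}=a'_{\nu+j\gamma}$ for $j\geq1$. Hence $a_{\nu}-a'_{\nu}$ is $\gamma$-regular.

This holds for all $\gamma\in I$, so by (X2) the function $a_{\nu}-a'_{\nu}$ depends only on $e^{\alpha}$. It is therefore determined by
its restriction to $\ell$. By Lemma~\ref{restr} this restriction is a coefficient of $E_{\alpha}(f)-E_{-\alpha}(f)$, which is zero by
Proposition~\ref{flip}. This contradicts $\nu\in U$.
\end{proof}

\subsection{}\label{ideal}
The element
$$\Delta:=\prod_{\beta\in R_{im}}(e^{\beta}-e^{b/2})$$
is $W$-invariant and vanishes at $x\pm\beta/2$ whenever $(\beta,x)=0$. Hence $\Delta\cdot\C[P]^W\subset\cA(R)$. In particular, $\cA(R)$ has
transcendence degree $\dim V$. For a chamber $C$, the leading exponents of $\cA(R)$ include all elements
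$\mu+\sum_{\beta\in R^+(C)\cap R_{im}}\beta$ with dominant $\mu\in P$, so they generate a subgroup of finite index in $P$.

\subsection{Proof of Theorem~\ref{main}}
Take $f\in\cA(R)$. By Proposition~\ref{cross}, the series $D_f:=D^C_f$ does not depend on $C$. Its support lies in
$\supp(f)-Q_C$ for every $C$, hence in the convex hull of $\supp(f)$. So $D_f$ is a difference operator.

The construction commutes with the action of $W$, so $wD^C_fw^{-1}=D^{wC}_{wf}$ and $D_f$ is $W$-invariant. By Corollary~\ref{DC} the map
$f\mapsto D_f$ is an injective homomorphism. Since $\Psi_C$ is normalized, we obtain (i).

\subsubsection{Proof of (ii)}
Take $\varphi\in\cA(R)$. The function $D_f(\varphi)$ is $W$-invariant, and its poles in $\TT$ can only be walls. By Lemma~\ref{real} it is
$\alpha$-regular for each real $\alpha$.

Let $\alpha$ be imaginary, and choose $C$ with $\alpha\in R^+(C)$. Both $D_f$ and the multiplication by $\varphi$ lie in $\cB_{\alpha}$. By~(\ref{Sprop}),
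the finite operator $D_f\,\varphi\,S\,T_{-\alpha/2}$ lies in $g_{\alpha}\cN_{\alpha}$. So it sends $e^{(\alpha,x)/2}$ to a quasi-invariant function.
By~(\ref{Sprop}) again, this function is a non-zero multiple of $D_f(\varphi)$. Thus $D_f(\varphi)\in\cA(R)$.

\subsubsection{Proof of (iii)}
Let $D$ be a $W$-invariant difference operator commuting with all $D_f$. Fix $C$ and $\omega$ as in Section~\ref{shortbasis}.
The series $\Psi_C^{-1}\theta_C^{-1}(D)\Psi_C$ commutes with $f(T)$ for all $f\in\cA(R)$.

Assume that this series has a non-constant coefficient, and let $r$ be the one of smallest depth. Then $r(x+\nu)=r(x)$ for each leading exponent
$\nu$ of $\cA(R)$. By~\ref{ideal} and genericity, these shifts generate a Zariski dense subgroup of $\TT$. So $r$ is constant, a contradiction.

Hence $D=D^C_{f_C}$ for some $f_C$, and $f_C\in\C[P]$ by~(\ref{const}). Let $C,C'$ be adjacent along $\alpha$. By Lemma~\ref{restr},
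$$E_{\alpha}(f_C)=\theta_I^{-1}(D)|_{\ell}=E_{-\alpha}(f_{C'}).$$
This operator is finite. For real $\alpha$ it is $s_{\alpha}$-invariant, because $s_{\alpha}$ preserves $I$ and $\ell$. By Proposition~\ref{flip},
$f_C$ is $\alpha$-invariant and $f_{C'}=f_C$. So $f_C$ does not depend on $C$ and lies in $\cA(R)$.\qed

\section{Macdonald polynomials}\label{polys}
We fix $C$ and $\omega$ as in Section~\ref{shortbasis}, order $P$ by the values of $\omega$, and write $\rho:=\rho_C$.

\subsection{}\label{triang}
Let $P^+$ be the set of leading exponents of the non-zero elements of $\cA(R)$. The $W$-orbit of $\omega$ spans
$\operatorname{Hom}(P,\R)$ and $-1\in W$. So a $W$-stable subset of $P$ on which $\omega$ is bounded above is finite. This is the
analogue of the finiteness property (Pr1) of~\cite{G}.

Consequently $\cA(R)$ is filtered by finite-dimensional subspaces, with one-dimensional quotients indexed by $P^+$. We expand the
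coefficients of $D_f$ at $\infty_C$. By~(\ref{const}),
$$D_f(e^{\lambda})=f(\lambda+\rho)e^{\lambda}+\text{lower terms}.$$
Thus $D_f$ preserves the filtration and acts on the quotient indexed by $\lambda$ as the scalar $f(\lambda+\rho)$.

We call $\lambda\in P$ {\em typical} if $\Delta(\lambda+\rho)\ne0$. This excludes the points of finitely many affine hyperplanes.

\subsection{}\label{poly}
\begin{cor}
For each typical $\lambda\in P^+$ there is a unique $P_{\lambda}\in\cA(R)$ with the leading term $e^{\lambda}$ such that
$D_fP_{\lambda}=f(\lambda+\rho)P_{\lambda}$ for all $f\in\cA(R)$.
\end{cor}
\begin{proof}
By~\ref{triang} it is enough to show the following: if $\mu\in P$ and $f(\mu+\rho)=f(\lambda+\rho)$ for all $f\in\cA(R)$, then $\mu=\lambda$.
Since $\Delta\cdot\C[P]^W\subset\cA(R)$ and $\lambda$ is typical, the points $\mu+\rho$ and $w(\lambda+\rho)$ coincide in $\TT$ for some $w\in W$.

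Write $V=\bigoplus V_i$, where the form on $V_i$ is $k_i$ times a rational form. Let $\rho^{\vee}$ be the half-sum of the coroots of the
positive real roots. The formulae for $\rho_{\alpha}$ in~\ref{gauge} give
$$(\nu,\rho)\in-b\,\langle\nu,\rho^{\vee}\rangle+\Q k_i\qquad\text{for }\nu\in P\cap V_i.$$
Moreover $(\nu,P)\subset\Q k_i$ for such $\nu$, while $b\notin\Q k_i+2\pi\ii\Q$. Hence $w\rho^{\vee}=\rho^{\vee}$, so $w=1$. Then
$(\lambda-\mu,P)\subset2\pi\ii\Z$, and $\mu=\lambda$ by genericity.
\end{proof}

\subsection{Example: $D(2,1,\lambda)$}\label{example}
Put $m_{\beta}:=1$ for $\beta\in R_{im}$ and $m_{\alpha}:=[b-2k_i]/[2k_i]$ for $\alpha=\pm2\eps_i$. Then
$f:=\sum_{\nu\in R}m_{\nu}e^{\nu}$ lies in $\cA(R)$. The convex hull of $R$ is a rhombic dodecahedron. Its vertices are the
fourteen roots, and the only other point of $P$ in it is $0$. By~\ref{triang} one has $D_f(1)=f(\rho)$. So
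Theorem~\ref{main}(i) gives
$$D_f=f(\rho)+\sum_{\nu\in R}m_{\nu}\Bigl(\prod_{\alpha\in R:\ \alpha\cdot\nu>0}c^{\alpha}_{\nu}\Bigr)(T_{\nu}-1),$$
where $\alpha\cdot\nu$ is the standard scalar product in the basis $\eps_1,\eps_2,\eps_3$.

\section{Appendix}
This section uses only Sections~\ref{prelim} and~\ref{rankone}. The operators below are known: they are due to Macdonald~\cite{M1} in~\ref{realseed},
and they are special cases of the operators of~\cite{C1,SV2,FS} in~\ref{Aseed} and~\ref{Bseed}. We check that they satisfy our rank one conditions.

\subsection{Subsystems of rank two}\label{planes}
Let $Y$ be a plane spanned by roots. Then $R\cap Y$ has one of the following types:
\begin{itemize}
\item[(O)] two orthogonal pairs of opposite roots;
\item[(R)] a system of type $A_2$, $B_2$ or $G_2$ consisting of ordinary roots;
\item[(A)] $\{\pm\alpha,\pm\beta_1,\pm\beta_2\}$, where $\beta_1,\beta_2$ are imaginary and $\alpha=\beta_1-\beta_2$ is ordinary, with $\langle\beta_1,\alpha^{\vee}\rangle=1$;
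\item[(B)] $\{\pm\eps_i,\pm\delta,\pm\eps_i\pm\delta\}$ in $G(1,2)$.
\end{itemize}
This is clear if $Y$ contains no imaginary roots. Otherwise we may assume that $Y$ contains the root $\beta$ from the table below.
The table lists one real root from each plane through $\beta$.
\begin{center}
\begin{tabular}{l|l|l|l|l}
$R$ & $\beta$ & (A) & (O) & (B)\\ \hline
$D(2,1,\lambda)$ & $\eps_1+\eps_2+\eps_3$ & $2\eps_i$ & & \\
$AB(1,3)$ & $\frac12(\eps_1+\eps_2+\eps_3+\delta)$ & $\eps_i,\ \eps_i+\eps_j,\ \delta$ & $\eps_i-\eps_j$ & \\
$G(1,2)$ & $\delta+\eps_1$ & $-\eps_j,\ \eps_1-\eps_j\ (j=2,3)$ & $\eps_2-\eps_3$ & $\eps_1$
\end{tabular}
\end{center}
In each row the listed roots are pairwise non-proportional modulo $\beta$, and the corresponding planes contain all the roots.

\subsection{}\label{rho}
\begin{lem}
If $C,C'$ are adjacent along $\alpha$, then $\sum_{\gamma\in R^+(C)\setminus\{\alpha\}}(\rho_{\gamma},\alpha)=0$.
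\end{lem}
\begin{proof}
For real $\alpha$ the set $R^+(C)\setminus\{\alpha\}$ is $s_{\alpha}$-stable, and the assertion follows. Let $\alpha$ be imaginary. In each plane through $\alpha$,
our set consists of the roots on one side of the line $\R\alpha$. Since $\rho_{-\gamma}=-\rho_{\gamma}$, we may take either side.

A plane of type (O) contributes zero. For type (A) with $\alpha=\beta_1$, put $k:=(\beta_1,\beta_2)$. The roots $\beta_1-\beta_2$ and $-\beta_2$ contribute
$-k/2$ and $k/2$. For type (B) with $\alpha=\eps_i-\delta$, the roots $\eps_i$, $\delta$ and $\eps_i+\delta$ contribute
$-k_1/2-k_2$, $k_1+k_2/2$ and $(k_2-k_1)/2$. In both cases the sum is zero.
\end{proof}

\subsection{}\label{seed}
\begin{prop}
Let $Y$ be of type {\rm(R)}, {\rm(A)} or {\rm(B)}, and let $I:=R^+(C)\cap Y$. There are a finite operator $D\in\bigcap_{\alpha\in I}\cB_{\alpha}$ and a vector
$\sigma\in Y$ such that
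\begin{enumerate}
\item $\theta_I^{-1}(D)T_{-\sigma}$ is a normalized series, and all poles of its coefficients are $\alpha$-walls with $\alpha\in I$;
\item $(\gamma,\sigma)\notin2\pi\ii\Q$ for all $\gamma\in I$ with at most one exception.
\end{enumerate}
\end{prop}

In each case below, the shifts of $D$ differ from each other by sums of roots, and $\sigma$ is the highest of them. The coefficient of
$T_{\sigma}$ is a non-zero constant times $\prod_{\alpha\in I}c^{\alpha}_{\sigma}$, and we obtain (i) after dividing $D$ by this constant.
At most one root of $I$ is orthogonal to $\sigma$, so (ii) follows from genericity. It remains to write down $D$ and to check that $D\in\cB_{\alpha}$.

\subsubsection{Type (R)}\label{realseed}
Let $\nu$ run through the short roots in $Y$ (all roots for $A_2$), and set
$$D:=\sum_{\nu}A_{\nu}(T_{\nu}-1),\qquad A_{\nu}:=\prod_{\gamma\in R\cap Y:\ \langle\nu,\gamma^{\vee}\rangle>0}c^{\gamma}_{\nu}.$$
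Fix $\alpha\in I$. The terms with $\nu=\pm\alpha$, if present, form an operator $E_2$. For the other terms one has $|\langle\nu,\alpha^{\vee}\rangle|\leq1$.
A pair $\nu,s_{\alpha}\nu$ with $\langle\nu,\alpha^{\vee}\rangle=1$ contributes an operator $E_1$ minus the function $E_1(1)$. By Lemma~\ref{real}(ii) this function is
$s_{\alpha}$-invariant and $\alpha$-regular. The terms with $(\nu,\alpha)=0$ are sums of operators $E_0$. So $D\in\cB_{\alpha}$ by Lemma~\ref{real}(i).

\subsubsection{Type (A)}\label{Aseed}
Put $h:=h_{\alpha}$ and $k:=b-h$. Then $\tau_{\alpha}=-k$ and $(\beta_1,\beta_2)=k$. Write $y_i:=(\beta_i,x)$ and $d':=(h-k)/2$.
The form is non-degenerate on $Y$, so we can define $\nu_1,\nu_2,\nu_3\in Y$ by
$$(\nu_i,\beta_j)=h\delta_{ij},\qquad(\nu_3,\beta_j)=-k\qquad(i,j=1,2).$$
Then $\nu_i-\nu_3=\beta_i$. We set
$$D:=[k]\sum_{\{i,j\}=\{1,2\}}\frac{[y_i-y_j-k]}{[y_i-y_j]}\,\frac{[y_i-b/2]}{[y_i+d']}\,T_{\nu_i}
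+[h]\,\frac{[y_1+b/2][y_2+b/2]}{[y_1+d'][y_2+d']}\,T_{\nu_3},$$
where the sum has the two terms $(i,j)=(1,2),(2,1)$. With respect to $\pm\alpha$, the operator $D$ has the form $E_1+E_0$.

Consider $\beta_1$. The terms with $\nu_1$ and $\nu_3$ have the form given in Lemma~\ref{twoterm}(ii), with $n=h$ and
$$u=\frac{[y_1-y_2-k]}{[y_1-y_2]},\qquad v=\frac{[y_2+b/2]}{[y_2+d']}.$$
For $y_1=b/2-h=-d'$ one has $u=v$. For $y_1=0$, both $u(x-\beta_1/2)$ and $v(x+\beta_1/2)$ are equal to
$[y_2+h/2+k]/[y_2+h/2]$.

The remaining shift $\nu_2$ is orthogonal to $\beta_1$. For $y_1=0$ its coefficient takes the value
$[k][y_2-h/2-k]/[y_2+h/2]$ at both points $x\pm\beta_1/2$. So $D\in\cB_{\beta_1}$.

The hypotheses of Lemma~\ref{twoterm} do not change when the root is replaced by its negative. This covers $-\beta_1$, and the roots $\pm\beta_2$ are symmetric.

\subsubsection{Type (B)}\label{Bseed}
Write $\eps:=\eps_i$, $y:=(\eps,x)$ and $z:=(\delta,x)$. In the notation of~(\ref{chi}) put $\Pi(y):=\prod_{r=1}^4[y+a_r]$. Then
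$$c^{\eps}_{\eps}=\frac{\Pi(y)}{[2y][2y+k_1]},\qquad c^{\delta}_{\delta}=\frac{\Pi(z-d)}{[2z][2z+k_2]}.$$
We define $A_{\eps}:=c^{\eps}_{\eps}c^{\eps-\delta}_{\eps}c^{\eps+\delta}_{\eps}$,
$A_{\delta}:=c^{\delta}_{\delta}c^{\delta-\eps}_{\delta}c^{\delta+\eps}_{\delta}$ and $A_{-\nu}(x):=A_{\nu}(-x)$. We set
$$D_0:=[k_2]\sum_{\nu=\pm\eps}A_{\nu}T_{\nu}+[k_1]\sum_{\nu=\pm\delta}A_{\nu}T_{\nu},\qquad D:=D_0-D_0(1).$$
With respect to each real root of $Y$, the operator $D$ is a sum of an operator $E_2$ and of operators $E_0$.

By symmetry it is enough to consider one imaginary root, $\beta=\eps-\delta$. The terms of $D_0$ with shifts $\eps$ and $\delta$ have the form given in
Lemma~\ref{twoterm}(ii), with $n=k_1$ and
$$u=c^{\eps}_{\eps}\,\frac{[y+z-b/2]}{[y+z+d]},\qquad v=c^{\delta}_{\delta}\,\frac{[y+z-b/2]}{[y+z-d]}.$$
The first wall in~(\ref{uv}) is $z=y+d$, and on it
$$u=v=\frac{\Pi(y)\,[2y-k_2]}{[2y][2y+k_1][2y+2d]}.$$
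For $z=y$, both $u(x-\beta/2)$ and $v(x+\beta/2)$ are equal to $\Pi(y-k_1/2)/[2y]^2$. The terms with shifts $-\delta$ and $-\eps$ are obtained from these by
$x\mapsto-x$.

By Lemma~\ref{twoterm}, $D_0\in\cB_{\beta}$ and the function $D_0(1)$ is quasi-invariant. Hence $D\in\cB_{\beta}$. This completes the proof of
Proposition~\ref{seed}.\qed

\end{document}
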